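\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}

\title{Quadratic Dynamics on Matchings:\\ Exponential Slowdown and Nearly Tight Convergence Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

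\begin{document}

\begin{titlepage}
\maketitle
\begin{abstract}
Quadratic dynamical systems describe populations in which random pairs of individuals recombine. In 1992, Rabinovich, Sinclair and Wigderson studied such a system on the matchings of a graph and proved that it converges in polynomial time when the graph is a tree. We show that polynomial convergence fails on general graphs. The system conserves the edge marginals, and the natural measure of difficulty is their slack $\eps$, the relative distance to the boundary of the matching polytope. We construct planar graphs of maximum degree four with $\poly(1/\eps)$ vertices on which the population stays at constant total variation distance from its limit for $2^{\Omega(1/\eps)}$ generations.

This is tight up to a logarithmic factor in the exponent: on every $n$-vertex graph and from every initial distribution, $(1/\eps)^{O(1/\eps)}\poly(n)$ generations suffice. The slowdown is caused by odd cycles, since on bipartite graphs $\poly(n,1/\eps)$ generations suffice. The proofs use (1) a robust form of the alternating-path switching argument, whose error is the entropy produced in one generation, and (2) a chain of nested odd sets that protects a nonlinear invariant although none of the sets is close to tight.
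\end{abstract}
\thispagestyle{empty}
\end{titlepage}

{\hypersetup{linkcolor=black}\tableofcontents}
\newpage

\section{Introduction}

How quickly a randomly mating population reaches equilibrium is a basic question in population genetics, kinetic theory and the theory of genetic algorithms \cite{RSW92,RRS98,CS18}. The standard model is a \emph{quadratic dynamical system}. Its state is a distribution $\pi$ on a finite set of types. In one generation, two parents are drawn independently from $\pi$ and produce offspring by a fixed random rule, so the next state is a quadratic function of $\pi$.

These systems are nonlinear analogues of Markov chains, and much less is known about them. Simulating them is PSPACE-complete in general \cite{ARV94}. The best understood case is the recombination of strings, in which the offspring takes each letter from one of its parents and every string is allowed \cite{RRS98,CS18,CP24}. Recent work treats systems with interactions, including the Ising model at high temperature \cite{CS23} and independent sets at low density \cite{ACCMS26}. This paper concerns one of the first systems with hard constraints to be studied, in which the types are the matchings of a graph.

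\paragraph{Crossover on matchings.}
Let $G=(V,E)$ be a simple graph with $n$ vertices. The symmetric difference of two matchings $M,M'$ is a disjoint union of alternating paths and cycles. To \emph{flip} one of these components is to exchange its edges between $M$ and $M'$, which again gives two matchings. A generation flips each component independently with probability $1/2$ (Algorithm~\ref{alg:crossover}). Starting from a distribution $\pi_0$, this defines a sequence $\pi_0,\pi_1,\pi_2,\ldots$

Flips neither create nor destroy edges, so the marginals $x_e=\Pr_{M\sim\pi_t}[e\in M]$ do not depend on $t$. The equilibrium to compare with is the distribution $\mu$ of maximum entropy among those with marginals $x$. When $x$ is in the interior of the matching polytope, this is a monomer-dimer distribution,
\[
\mu(M)\propto\prod_{e\in M}\lambda_e .
\]
The dynamics never uses the activities $\lambda_e$. Rabinovich, Sinclair and Wigderson introduced the quadratic system on matchings and proved the following.

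\begin{theorem}[\cite{RSW92}, informal]
If $G$ is a tree, then the system converges to its limit in polynomial time.
\end{theorem}

To our knowledge, no published result extends this to general graphs or rules out such an extension. Table~\ref{table:summary} lists the related bounds.

The question needs one more parameter. Already on $K_{2,3}$, convergence can be arbitrarily slow when $x$ approaches the boundary of the matching polytope $\MP(G)$ (Lemma~\ref{lem:K23}). We say that $\pi_0$ has \emph{slack} $\eps$ if
\[
x\in(1-\eps)\cdot\MP(G).
\]
This is a mild requirement. Any initial distribution acquires slack $\eps$ if we mix in the empty matching with probability $\eps$. We therefore ask:

\emph{Does crossover converge on every graph in time polynomial in $n$ and $1/\eps$? If not, what is the true dependence on the slack?}

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{|l|l|l|l|}
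\hline
{\bf rule} & {\bf graphs} & {\bf \# generations} & {\bf reference}\\ \hline
crossover & disjoint edges & $O(\log n)$ & \cite{RRS98}\\ \hline
crossover & trees & polynomial & \cite{RSW92}\\ \hline
single-edge exchange & all, small marginals & polynomial & \cite{ACCMS26}\\ \hline
crossover & planar, degree at most $4$ & at least $2^{\Omega(1/\eps)}$ & This paper\\
crossover & all & $(1/\eps)^{O(1/\eps)}\poly(n)$ & \\
crossover & bipartite & $\poly(n,1/\eps)$ & \\ \hline
\end{tabular}
\end{center}
\caption{Convergence to constant accuracy. Here $n$ is the number of vertices and $\eps$ is the slack. The first row is uniform recombination of strings. The third row applies a result on independent sets to the line graph. It concerns a different mating rule and needs every marginal to be below a small constant divided by the maximum degree.}
\label{table:summary}
\end{table}

\subsection{Results}

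Our first theorem answers the first question in the negative.

\begin{theorem}[Informal version of Theorem~\ref{thm:lower_formal}]\label{thm:lower_informal}
For every small $\eps>0$, there is a planar graph of maximum degree four with $O(\eps^{-7})$ vertices, and an initial distribution with full support and slack $\eps$, such that
\[
\dTV(\pi_t,\mu)\geq 1/2\quad\text{for all } t\leq 2^{\Omega(1/\eps)}.
\]
\end{theorem}

The next theorem shows that no graph is much worse.

\begin{theorem}[General graphs]\label{thm:general}
Let $0<\eps,\delta\leq 1/2$. For every graph with $n$ vertices and every initial distribution with slack $\eps$, we have $\dTV(\pi_t,\mu)\leq\delta$ for all $t\geq T$, where
\[
T=(1/\eps)^{O(1/\eps)}\cdot n^7\log^2(n/\delta).
\]
\end{theorem}

Together these locate the slack at which polynomial convergence is lost.

\begin{corollary}[Threshold for polynomial convergence]
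Fix the accuracy $\delta=1/4$. If $\eps\geq\frac{\log\log n}{\log n}$, then crossover converges in $\poly(n)$ generations on every $n$-vertex graph. If $\eps=o(1/\log n)$, then the worst case is superpolynomial. For $\eps=n^{-1/7}$, the worst case is at least $2^{\Omega(n^{1/7})}$.
\end{corollary}

For the lower bounds in the corollary, pad the graph of Theorem~\ref{thm:lower_informal} with isolated vertices, and note that slack $\eps$ implies every smaller slack.

Without odd cycles there is no exponential behavior. In a bipartite graph, slack $\eps$ just says that each vertex is unmatched with probability at least $\eps$.

\begin{theorem}[Bipartite graphs]\label{thm:bipartite}
Let $0<\eps,\delta\leq 1/2$. For every bipartite graph with $n$ vertices and every initial distribution with slack $\eps$, we have $\dTV(\pi_t,\mu)\leq\delta$ for all $t\geq T$, where
\[
T=O\left(\frac{n^7}{\eps^{8}}\log^2\frac{n}{\eps\delta}\right).
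\]
\end{theorem}

\begin{remark}
Polynomial dependence on $1/\eps$ is necessary in Theorem~\ref{thm:bipartite}, by Lemma~\ref{lem:K23}. We have not optimized the polynomials. We leave open whether the factor $\log(1/\eps)$ between the exponents in Theorems~\ref{thm:lower_informal} and~\ref{thm:general} can be removed.
\end{remark}

Two features of these results deserve mention. First, the upper bounds need no assumption on the degrees, on the support of $\pi_0$, or on its smallest mass. Second, the lower bound does not come from a remote starting point. On each connected component of the construction, $\pi_0$ is within a factor $2$ of $\mu$ at every matching.

\subsection{Crossover and entropy production}

We state one generation explicitly in Algorithm~\ref{alg:crossover}.

\begin{algorithm}\caption{One generation of crossover}\label{alg:crossover}
\begin{algorithmic}[1]
\Procedure{Crossover}{$\pi$}
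\State Draw $M,M'\sim\pi$ independently.
\State Let $U$ be the union of a uniformly random subset of the components of $M\triangle M'$.
\State $N\leftarrow M\triangle U$, \quad $N'\leftarrow M'\triangle U$.
\State \Return $N$. \Comment{$N$ and $N'$ have the same law $\pi\circ\pi$, and $\pi_{t+1}=\pi_t\circ\pi_t$}
\EndProcedure
\end{algorithmic}
\end{algorithm}

Let $P=\pi\otimes\pi$ be the law of the parents $(M,M')$, and let $\ov P$ be the law of the offspring $(N,N')$. We call
\[
D(\pi)=\KL(P\,\|\,\ov P)
\]
the \emph{entropy production} of $\pi$. Each generation increases the entropy by at least $D(\pi)/2$.

A \emph{hole} of a matching is an unmatched vertex. Write $p(u_1,\ldots,u_j)$ for the probability under $\pi$ that $u_1,\ldots,u_j$ are all holes, and write $p_e=p(u,v)$ for an edge $e=uv$. All three theorems turn on how small $p_e$ can be when little entropy is produced. The following lemma is the main step toward Theorem~\ref{thm:general}.

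\begin{lemma}[Pairs of holes in general graphs]\label{lem:pairs_general}
Let $\pi$ have slack $\eps$, and let $\tau=(\eps^6/100)^{\lceil 2/\eps\rceil}$. If $D(\pi)\leq\tau^4/(4n^4)$, then $p(u,v)\geq\tau$ for all distinct vertices $u,v$.
\end{lemma}

Kahn and Kayll \cite{KK97} showed that the activities of the equilibrium distribution $\mu$ are bounded in terms of the slack alone. Lemma~\ref{lem:pairs_general} is an explicit bound of the same kind for every nearly stationary distribution, with no product form assumed.

\subsection{Techniques}

As in \cite{RSW92}, entropy is the Lyapunov function. For a monomer-dimer distribution, flipping a component preserves the probability of a pair of matchings, and many classical inequalities follow from this. We observe that these inequalities hold for an arbitrary distribution, up to an additive error $O(\sqrt{D(\pi)})$.

For the upper bounds, we flip components that consist of a single edge. This shows that $\pi$ nearly satisfies detailed balance for the activities $x_e/p_e$. If every $p_e$ is at least $\tau$, then the canonical paths of Jerrum and Sinclair \cite{JS89} bound the distance to equilibrium by $\poly(n/\tau)\cdot D(\pi)$, up to a small additive term.

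It remains to bound $p_e$ from below. In a bipartite graph one switching does this. In a general graph we grow a set of vertices that are rarely holes together, as in Gallai's lemma and Edmonds' blossom algorithm \cite{LP86}. The slack forces this set to keep growing, and we lose only a factor $\poly(1/\eps)$ per vertex. Once it has $2/\eps$ vertices it contains two holes on average, a contradiction.

For the lower bound, we start from the known fact that the matchings of $K_{2,3}$ satisfy a cubic relation that is not generated by quadratic ones \cite{MMOT25}. This gives a parity that crossover cannot change unless the gadget contains two holes. The difficulty is to make this event exponentially rare while every constraint of the matching polytope keeps slack $\eps$. We attach a ladder of length $\Theta(1/\eps)$ whose activities halve at each step. It forms a chain of nested odd sets. None is close to tight, but their effects multiply. We then use entropy production to show that the rare event stays rare along the whole nonlinear trajectory.

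Blossoms are also known to slow down linear Markov chains on near-perfect matchings \cite{SVW18}. The recent approximation scheme for counting perfect matchings \cite{OAI26,LM26} does use flips of alternating cycles, but it combines them with two-edge switches and with auxiliary edges. We do not use these results.

\paragraph{Outline of paper.}
Section~\ref{sec:switching} develops the switching inequalities. Section~\ref{sec:upper} proves Theorems~\ref{thm:general} and~\ref{thm:bipartite}, and Section~\ref{sec:lower} proves the lower bound. Notation and standard facts are in Appendix~\ref{sec:prelim}. Appendix~\ref{sec:deferred} contains the canonical path argument and the example on $K_{2,3}$.

\section{Switching for any distribution}\label{sec:switching}

In this section, $\pi$ is an arbitrary distribution on matchings. We write
\[
D=D(\pi)\quad\text{and}\quad\xi=2\sqrt D .
\]

\subsection{Entropy production}

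The \emph{class} of a pair $(M,M')$ is the set of pairs that can be obtained from it by flipping components. Given the parents, the offspring pair is uniform on their class. Hence $\ov P$ is constant on each class and gives each class the same mass as $P$.

\begin{lemma}[Entropy increases]\label{lem:entropy}
We have $H(\pi\circ\pi)\geq H(\pi)+D/2$.
\end{lemma}

\begin{proof}
We have
\[
D=-H(P)-\E_P[\log\ov P]=H(\ov P)-H(P)\leq 2H(\pi\circ\pi)-2H(\pi),
\]
where the second step holds because $\log\ov P$ is constant on classes, and the last step follows from the subadditivity of entropy.
\end{proof}

\begin{lemma}[Approximate switching]\label{lem:switching}
Let $\cA$ be a set of pairs, and let $\Phi$ be an injective map that sends each pair in $\cA$ into its own class. Then
\[
\sum_{\omega\in\cA}\left(\sqrt{P(\omega)}-\sqrt{P(\Phi\omega)}\right)^2\leq\xi^2,\qquad
\left|\sqrt{P(\cA)}-\sqrt{P(\Phi\cA)}\right|\leq\xi,\qquad
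|P(\cA)-P(\Phi\cA)|\leq\xi .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:standard}, $\|\sqrt P-\sqrt{\ov P}\|_2\leq\sqrt D$ and $\dTV(P,\ov P)\leq\sqrt D$. Since $\ov P(\omega)=\ov P(\Phi\omega)$ and $\Phi$ is injective, the triangle inequality through $\ov P$ gives the first and third bounds. The second follows from the first by the reverse triangle inequality in $\ell_2$.
\end{proof}

\subsection{Moving an edge}

If $e\in M$ and both ends of $e$ are holes of $M'$, then $e$ is a component of $M\triangle M'$. Flipping it moves $e$ from one matching to the other.

\begin{lemma}[Moving an edge]\label{lem:edge}
Let $e$ be an edge, and let $\cE$ be a set of matchings in which both ends of $e$ are holes. Let $\cE+e=\{M+e:M\in\cE\}$. Then
\[
\left|\pi(\cE+e)\,p_e-\pi(\cE)\,x_e\right|\leq\xi
\quad\text{and}\quad
\left|\sqrt{\pi(\cE+e)\,p_e}-\sqrt{\pi(\cE)\,x_e}\right|\leq\xi .
\]
\end{lemma}

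\begin{proof}
Apply Lemma~\ref{lem:switching} to the map $(M+e,M')\mapsto(M,M'+e)$, where $M\in\cE$ and both ends of $e$ are holes of $M'$.
\end{proof}

The same flip shows that $\pi$ nearly satisfies detailed balance.

\begin{lemma}[Approximate detailed balance]\label{lem:balance}
Suppose that $p_e>0$. Then
\[
\sum_{M}\left(\sqrt{\pi(M+e)}-\sqrt{\frac{x_e}{p_e}\,\pi(M)}\right)^2\leq\frac{4D}{p_e},
\]
where the sum is over the matchings in which both ends of $e$ are holes.
\end{lemma}

\begin{proof}
The claim is trivial if $x_e=0$, so assume $x_e>0$. Define vectors $\alpha(M)=\sqrt{\pi(M)}$ and $\beta(M)=\sqrt{\pi(M+e)}$, indexed by these matchings. Then $\|\alpha\|_2^2=p_e$ and $\|\beta\|_2^2=x_e$. Let $c=\langle\alpha,\beta\rangle/\sqrt{x_ep_e}\in[0,1]$. The first bound of Lemma~\ref{lem:switching} gives
\[
2x_ep_e(1-c^2)=\sum_{M,M'}\big(\beta(M)\alpha(M')-\alpha(M)\beta(M')\big)^2\leq 4D .
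\]
Therefore $\|\beta-\sqrt{x_e/p_e}\,\alpha\|_2^2=2x_e(1-c)\leq 2x_e(1-c^2)\leq 4D/p_e$.
\end{proof}

\subsection{Moving a hole}

For a vertex $v$, we define a map $\Phi_v$ on the pairs $(M,M')$ in which $v$ is a hole of $M'$. If $v$ is also a hole of $M$, the map does nothing. Otherwise $v$ is one end of a path in $M\triangle M'$, and the map flips this path.

In both cases $v$ is a hole of the first output. In the second case, the other end of the path is a hole of exactly one parent, and this hole moves to the other matching. No other vertex changes its status. The map is injective, because we can tell the two cases apart by whether $v$ is a hole of the second output.

\begin{lemma}[Inequalities for holes]\label{lem:holes}
Let the vertices in each statement be distinct.
\begin{enumerate}
\item If $G$ is bipartite and $u,v$ are on opposite sides, then $p(u)\,p(v)\leq p(u,v)+\xi$.
\item In any graph, $p(u,z)\,p(v)\leq p(u,v)+p(v,z)+\xi$.
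\item In any graph, $p(a,b,a',b')\,p(a)\leq p(a,b)\,\big(p(a,a')+p(a,b')\big)+\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we apply the third bound of Lemma~\ref{lem:switching}.

For the first claim, let $u$ be a hole of $M$ and $v$ a hole of $M'$, and apply $\Phi_v$. The path from $v$ starts with an edge of $M$. If it ended at $u$, it would end with an edge of $M'$ and so have even length. This is impossible for opposite sides. Hence $u$ and $v$ are holes of the first output.

For the second claim, let $u,z$ be holes of $M$ and $v$ a hole of $M'$, and apply $\Phi_v$. The path ends at no more than one of $u,z$. Hence $v$ and at least one of $u,z$ are holes of the first output.

For the third claim, let $a$ be a hole of $M$, let $a,b,a',b'$ be holes of $M'$, and apply $\Phi_{a'}$. The vertex $a$ is a hole of both parents, so it is a hole of both outputs. If the path ends at $b$, then the first output has holes $a,b$ and the second has holes $a,b'$. Otherwise, the first output has holes $a,a'$ and the second has holes $a,b$. These two events have $P$-probabilities $p(a,b)p(a,b')$ and $p(a,a')p(a,b)$.
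\end{proof}

\section{Convergence from a Bound on Pairs of Holes}\label{sec:upper}

In this section, we prove the upper bounds. We may assume that $G$ has an edge. For a distribution $\pi$ with marginals $x$, define the \emph{entropy deficit}
\[
K(\pi)=H(\mu)-H(\pi)\geq 0 .
\]
There are at most $n^n$ matchings, so $K(\pi)\leq n\log n$. By Lemma~\ref{lem:standard}, $\dTV(\pi,\mu)\leq\sqrt{K(\pi)/2}$.

\subsection{Bounding the entropy deficit}

We use the following Poincar\'e inequality. It is a variant of the bound of Jerrum and Sinclair \cite{JS89}, and we prove it in Appendix~\ref{sec:deferred}.

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
Let $\nu(M)\propto\prod_{e\in M}\lambda_e$ with all $\lambda_e>0$, and let $\Lambda=\sum_e\lambda_e$. For every real function $f$ on matchings,
\[
\Var_\nu(f)\leq n(1+\Lambda)^3\sum_M\sum_{e\in M}\nu(M)\big(f(M)-f(M-e)\big)^2 .
\]
\end{lemma}

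\begin{lemma}[Production controls the deficit]\label{lem:deficit}
Suppose that $p_e\geq\tau>0$ for every edge $e$. Then, for every $0<\eta\leq1/n$,
\[
K(\pi)\lesssim\frac{n^7}{\tau^3}\log\left(\frac{n}{\tau\eta}\right)\cdot\left(\frac{D(\pi)}{\tau}+\eta\right).
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the monomer-dimer distribution with activities $\lambda_e=x_e/p_e+\eta$. Since $\sum_ex_e\leq n/2$ and $|E|\leq n^2/2$, we have $\Lambda\leq n/\tau$. The smallest mass of $\nu$ is at least $(\eta/(1+\Lambda))^{n/2}$.

Let $f=\sqrt{\pi/\nu}$. For each edge $e$, summing over the matchings $M$ in which both ends of $e$ are holes,
\[
\sum_M\nu(M+e)\big(f(M+e)-f(M)\big)^2
=\sum_M\left(\sqrt{\pi(M+e)}-\sqrt{\lambda_e\pi(M)}\right)^2
\leq\frac{8D(\pi)}{\tau}+2\eta,
\]
where the last step follows from Lemma~\ref{lem:balance} and $|\sqrt{\lambda_e}-\sqrt{x_e/p_e}|\leq\sqrt\eta$. Hence
\[
\KL(\pi\|\nu)
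\lesssim n\log\left(\frac{n}{\tau\eta}\right)\Var_\nu(f)
\lesssim n\log\left(\frac{n}{\tau\eta}\right)\cdot n\left(\frac n\tau\right)^3\cdot n^2\left(\frac{D(\pi)}{\tau}+\eta\right),
\]
where the first step follows from Lemma~\ref{lem:trivial_lsi} and the second from Lemma~\ref{lem:poincare}.

Finally, $\log\nu(M)$ is an affine function of the indicator vector of $M$, and $\pi$ and $\mu$ have the same marginals. So
\[
\KL(\pi\|\nu)=-H(\pi)-\E_\mu[\log\nu]=K(\pi)+\KL(\mu\|\nu)\geq K(\pi).\qedhere
\]
\end{proof}

\begin{lemma}[Convergence criterion]\label{lem:criterion}
Let $0<\tau,\delta\leq1/2$. Suppose that every distribution $\pi$ with marginals $x$ and $D(\pi)\leq\tau^4/(4n^4)$ satisfies $p_e\geq\tau$ for all edges $e$. Then $\dTV(\pi_t,\mu)\leq\delta$ for all $t\geq T$, where
\[
T=O\left(\frac{n^7}{\tau^4}\log^2\frac{n}{\tau\delta}\right).
\]
\end{lemma}

\begin{proof}
Write $K_t=K(\pi_t)$ and $D_t=D(\pi_t)$. We claim that whenever $K_t\geq2\delta^2$,
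\begin{equation}\label{eq:rate}
D_t\gtrsim\frac{\tau^4}{n^7\log(n/(\tau\delta))}\cdot K_t .
\end{equation}
If $D_t>\tau^4/(4n^4)$, this follows from $K_t\leq n\log n$. Otherwise, we apply Lemma~\ref{lem:deficit} with $\eta=c(\delta\tau/n)^9$ for a small constant $c$. The term containing $\eta$ is then at most $\delta^2\leq K_t/2$, and \eqref{eq:rate} follows.

Lemma~\ref{lem:entropy} gives $K_{t+1}\leq K_t-D_t/2$. So $K_t$ never increases, and it decreases geometrically at the rate in \eqref{eq:rate} until it is below $2\delta^2$. Since $K_0\leq n\log n$, this takes at most $T$ generations.
\end{proof}

\subsection{Bipartite graphs}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
Slack $\eps$ implies $p(v)\geq\eps$ for every vertex $v$. Let $\tau=\eps^2/2$. If $D(\pi)\leq\tau^4/(4n^4)$, then $\xi\leq\tau$, and the first part of Lemma~\ref{lem:holes} gives $p_e\geq\eps^2-\xi\geq\tau$ for every edge. The theorem now follows from Lemma~\ref{lem:criterion}.
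\end{proof}

\subsection{General graphs}

For a set $S$ of vertices, a \emph{defect} of $S$ is a vertex of $S$ that is a hole or is matched to a vertex outside $S$. The number of defects has the same parity as $|S|$.

\begin{lemma}[Slack creates defects]\label{lem:defects}
If $\pi$ has slack $\eps$ and $|S|\geq2$, then $S$ has at least two defects with probability at least $\eps$.
\end{lemma}

\begin{proof}
If $|S|$ is even, then one hole in $S$ forces a second defect, and each vertex is a hole with probability at least $\eps$. If $|S|$ is odd, the expected number of matching edges inside $S$ is at most $(1-\eps)(|S|-1)/2$. By Markov's inequality, there are $(|S|-1)/2$ such edges with probability at most $1-\eps$. Otherwise $S$ has at least three defects.
\end{proof}

The next lemma enlarges a set of vertices that are rarely holes together. Its loss is linear in $q$, and this is what keeps the final bound singly exponential.

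\begin{lemma}[Growing the set]\label{lem:grow}
Let $\pi$ have slack $\eps$, and let $L=100/\eps^6$. Let $2\leq|S|\leq3/\eps$ and $0<q\leq1/L$. Suppose that $\xi\leq q^2/n^2$ and that $p(a,b)\leq q$ for all distinct $a,b\in S$. Then there is a vertex $z\notin S$ such that $p(b,z)\leq Lq$ for all $b\in S$.
\end{lemma}

\begin{proof}
Let $s=|S|$, and let $\partial S$ be the set of edges with exactly one end in $S$. Note that $|\partial S|\leq sn$ and $\sum_{e\in\partial S}x_e\leq s$. Define
\[
r=\min\big(\{1\}\cup\{p_e:e\in\partial S\}\big).
\]
We first show that $r\leq90q/\eps^5$. We may assume $r\geq q$. There are three ways for $S$ to have two defects, and we bound them in turn.

\textbf{Two holes.} This has probability at most $s^2q\leq s^2q/r$.

\textbf{A hole and an edge of $\partial S$.} Let $e=aa'\in\partial S$ with $a\in S$, and let $b\in S\setminus\{a\}$. Lemma~\ref{lem:edge} gives
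\[
\Pr[e\in M,\ b\text{ is a hole}]\leq\frac{x_e\,p(a,a',b)+\xi}{p_e}\leq\frac{x_eq+\xi}{r}.
\]
The sum over $e$ and $b$ is at most $s^2(q+n\xi)/r\leq2s^2q/r$.

\textbf{Two edges of $\partial S$.} Let $e=aa'$ and $f=bb'$ be disjoint edges of $\partial S$ with $a,b\in S$. The second part of Lemma~\ref{lem:holes} and $q\leq r\leq p_f$ give
\[
p(a,b')\leq\frac{p(a,b)+p_f+\xi}{\eps}\leq\frac{2p_f+\xi}{\eps}.
\]
Substituting this into the third part of Lemma~\ref{lem:holes}, we get
\begin{equation}\label{eq:four}
p(a,b,a',b')\leq\frac{q(p_e+p(a,b'))+\xi}{\eps}\leq\frac{qp_e+2qp_f+2\xi}{\eps^2}.
\end{equation}
Therefore
\[
\Pr[e,f\in M]
\leq\frac{x_ex_f\,p(a,b,a',b')+2\xi}{p_ep_f}
\leq\frac{3x_ex_f\,q}{\eps^2r}+\frac{4\xi}{\eps^2r^2},
\]
where the first step applies Lemma~\ref{lem:edge} to $e$ and then to $f$, and the second step follows from \eqref{eq:four} and $p_e,p_f\geq r$. Since $n^2\xi\leq q^2\leq qr$, the sum over $e$ and $f$ is at most $7s^2q/(\eps^2r)$.

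Adding the three cases and using Lemma~\ref{lem:defects}, we get $\eps\leq10s^2q/(\eps^2r)$. As $s\leq3/\eps$, this proves $r\leq90q/\eps^5$.

In particular $r<1$, so there is an edge $az$ with $a\in S$, $z\notin S$ and $p(a,z)=r\leq Lq$. For any other $b\in S$, the second part of Lemma~\ref{lem:holes} gives
\[
p(b,z)\leq\frac{p(b,a)+p(a,z)+\xi}{\eps}\leq\frac{92q}{\eps^6}\leq Lq.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairs_general}]
Let $s=\lceil2/\eps\rceil\leq3/\eps$ and $L=100/\eps^6$, so that $\tau=L^{-s}$. The hypothesis says that $\xi\leq\tau^2/n^2$.

Suppose that $p(u,v)<\tau$. Starting from $\{u,v\}$, Lemma~\ref{lem:grow} gives, for $j=2,\ldots,s$, a set of $j$ vertices in which every pair satisfies $p(a,b)\leq L^{j-2}\tau$. The lemma applies at each step, because $\tau\leq L^{j-2}\tau\leq L^{-2}$.

Let $Y$ be the number of holes in the last set. Then
\[
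1\leq\eps s-1\leq\E[Y-1]\leq\E\binom Y2\leq s^2L^{-2}<1,
\]
where the second step follows from $p(a)\geq\eps$ and the third holds for every nonnegative integer $Y$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Combine Lemmas~\ref{lem:pairs_general} and~\ref{lem:criterion}, and note that $1/\tau=(1/\eps)^{O(1/\eps)}$.
\end{proof}

\section{Exponential Slowdown on Planar Graphs}\label{sec:lower}

In this section, we prove the lower bound. Let $k$ be a large integer. The graph $G_k$ has vertices $v,w,y$ and $a_1,b_1,\ldots,a_k,b_k$. Its edges are of three kinds (Figure~\ref{fig:graph}):
\begin{itemize}
\item the six \emph{core edges}, which join $\{v,w\}$ to $\{y,a_1,b_1\}$ and form a copy of $K_{2,3}$;
\item the \emph{rungs} $a_ib_i$, for $1\leq i\leq k$;
\item the \emph{rails} $a_ia_{i+1}$ and $b_ib_{i+1}$, for $1\leq i<k$.
\end{itemize}
This graph is planar and has maximum degree four.

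The vertices $a_i,b_i$ have \emph{level} $i$, and $v,w,y$ have level $1$. The level of an edge is the smaller of the levels of its ends. We give an edge of level $i$ the activity $2^{k-i}$. Let $\mu$ be the resulting monomer-dimer distribution, and let $x$ be its marginals. By Lemma~\ref{lem:standard}, $\mu$ has maximum entropy among the distributions with marginals $x$.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=0.95,dot/.style={circle,fill,inner sep=1.6pt}]
\node[dot,label=left:$w$] (w) at (-4.2,0) {};
\node[dot,label=below:{\small $y$}] (y) at (-2.2,0) {};
\node[dot,label=right:$v$] (v) at (-1,0) {};
\foreach \i/\p in {1/0,2/1.6,3/3.2}{
  \node[dot,label=above:$a_{\i}$] (a\i) at (\p,1.4) {};
  \node[dot,label=below:$b_{\i}$] (b\i) at (\p,-1.4) {};
  \draw (a\i)--(b\i);}
\node[dot,label=above:$a_k$] (ak) at (6,1.4) {};
\node[dot,label=below:$b_k$] (bk) at (6,-1.4) {};
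\draw (ak)--(bk);
\draw (a1)--(a2)--(a3);
\draw (b1)--(b2)--(b3);
\draw[dashed] (a3)--(ak);
\draw[dashed] (b3)--(bk);
\draw[very thick] (w)--(y)--(v);
\draw[very thick] (a1)--(v)--(b1);
\draw[very thick] (a1)--(w)--(b1);
\end{tikzpicture}
\end{center}
\caption{The graph $G_k$, with the core edges in bold. The activities halve at each level of the ladder.}
\label{fig:graph}
\end{figure}

The \emph{core state} of a matching is its set of core edges. There are six core states with two edges. Add a dummy vertex to the side $\{v,w\}$ and match it to the uncovered vertex of $\{y,a_1,b_1\}$. This identifies the six states with the permutations of three elements, so three are \emph{even} and three are \emph{odd}. Each core edge lies in one even state and one odd state. Each of $y,a_1,b_1$ is left uncovered by one even state and one odd state.

We call a core state \emph{good} if it has two edges or equals $\{vy\}$ or $\{wy\}$, and \emph{bad} otherwise. A matching is good or bad according to its core state. In a bad matching, $y$ and at least one of $v,w$ are holes.

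The proof has three parts: (a) $x$ has slack $\Omega(1/k)$, (b) the law of the core state changes only through bad matchings, and (c) bad matchings stay rare along the trajectory.

\subsection{Slack of the marginals}

Let $F_j$ be the event that each of $a_j,b_j$ is a hole or is matched to level $j+1$. Consider the path
\[
(z_0,z_1,z_2,\ldots,z_{k+1})=(y,v,a_1,\ldots,a_k),
\]
with edges $e_j=z_{j-1}z_j$. For $1\leq j\leq k$, define the events
\[
A_j=\{e_j\in M,\ z_{j+1}\text{ is a hole}\},\qquad
B_j=\{e_{j+1}\in M,\ z_{j-1}\text{ is a hole}\}.
\]
Replacing $e_j$ by $e_{j+1}$ is a bijection from $A_j$ to $B_j$. Hence
\begin{equation}\label{eq:ratio}
\frac{\mu(B_j)}{\mu(A_j)}=\frac{\lambda_{e_{j+1}}}{\lambda_{e_j}}=
\begin{cases}1&\text{if } j\leq2,\\ 1/2&\text{if } j\geq3.\end{cases}
\end{equation}

\begin{lemma}[Likely events]\label{lem:likely}
There is a constant $c_0>0$ such that each of the following events has $\mu$-probability at least $c_0/k$: a given vertex is a hole; the core state is a given state with two edges; $A_j$; and $B_j$. Moreover, $\mu(F_j)\geq c_0j/k$ for $1\leq j\leq k$.
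\end{lemma}

\begin{proof}
For $1\leq i<k$, let $h_i$ be the number of holes of level at most $i$, and let $c_i\in\{0,1,2\}$ be the number of rails of $M$ between levels $i$ and $i+1$. We say that cut $i$ is \emph{empty} if $c_i=0$.

There are $2i+3$ vertices of level at most $i$. So $h_i+c_i$ is odd, and $M$ has $(2i+3-h_i+c_i)/2$ edges of level at most $i$. It follows that $\mu(M)$ is proportional to the weight
\[
W(M)=\prod_{i=1}^{k-1}2^{(c_i-h_i-1)/2}
=2^{-\#\{\text{empty cuts}\}}\prod_{i=1}^{k-1}2^{-\lfloor h_i/2\rfloor}.
\]

\textbf{The total weight is $O(k)$.}
Fix the core state and the set of holes, and build the rest of $M$ level by level. A choice arises only when $i<k$ and $a_i,b_i$ both still have to be matched. We then take either the rung, which makes cut $i$ empty, or both rails, which makes cut $i+1$ empty if $i+1<k$. Different choices give different empty cuts. So a matching built with $m$ binary choices has at least $m-1$ empty cuts. By Kraft's inequality, the sum of $2^{-\#\{\text{empty cuts}\}}$ over these matchings is at most $2$.

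The graph has an odd number of vertices, so there is at least one hole. Single out a hole of lowest level. Since $\lfloor h/2\rfloor\geq(h-1)/2$, the product $\prod_i2^{-\lfloor h_i/2\rfloor}$ is at most the product of $2^{-(k-\mathrm{level}(u))/2}$ over the other holes $u$. There are $13$ core states, and so
\[
\sum_MW(M)\leq26\,(2k+3)\prod_{u}\left(1+2^{-(k-\mathrm{level}(u))/2}\right)=O(k),
\]
where the product is over all vertices $u$.

\textbf{Two building blocks.}
Let $U_m$ be the total weight of the ways to match $m$ consecutive levels perfectly among themselves by rungs and rails, with a factor $1/2$ for each empty cut, including the cut after the last level. Then $U_0=1$, $U_1=1/2$ and $U_m=(U_{m-1}+U_{m-2})/2$. Hence $U_m\geq1/2$ for all $m$. So if there is only one hole below a run of levels, filling the run in this way contributes a factor of at least $1/2$.

For $u\in\{a_j,b_j\}$, a \emph{zigzag to $u$} is a matching of all vertices of level at most $j$ other than $u$. It consists of a two-edge core state covering $y$ and one rail in each of the cuts $1,\ldots,j-1$, on alternating sides. It exists with either $vy$ or $wy$ as an edge. A zigzag, followed by filling the remaining levels, has total weight at least $1/4$.

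\textbf{The events.}
Zigzags give weight at least $1/4$ to a hole at any $a_j$ or $b_j$, and to each of the four two-edge core states covering $y$. The other two core states leave $y$ as a hole. The core state $\{wy\}$ with the rung $a_1b_1$ leaves $v$ as a hole, and symmetrically for $w$. In these cases, filling levels $2,\ldots,k$ again gives weight at least $1/4$.

A zigzag to $z_{j+1}$ can be chosen to contain $e_j$. So $A_j$ has weight at least $1/4$, and \eqref{eq:ratio} gives weight at least $1/8$ for $B_j$.

For $F_j$ with $j\geq2$, choose $m\in\{1,\ldots,j-1\}$, take a zigzag to $a_m$, and fill levels $m+1,\ldots,j-1$. If $j<k$, add both rails from level $j$ and fill the remaining levels. If $j=k$, leave $a_k,b_k$ as holes. Each $m$ contributes at least $1/16$, and different $m$ give different matchings. For $F_1$, use the core state $\{wy\}$ and both rails from level $1$. In all cases $F_j$ has weight at least $j/32$.

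Dividing by the total weight completes the proof.
\end{proof}

\begin{lemma}[Slack]\label{lem:slack}
We have $x\in(1-c_0/(2k))\cdot\MP(G_k)$.
\end{lemma}

\begin{proof}
We check the constraints of Theorem~\ref{thm:polytope}. Each vertex is a hole with probability at least $c_0/k$, so the degree constraints have the required slack.

Now let $S$ be an odd set that induces a $2$-connected factor-critical graph. This graph is not bipartite and has minimum degree at least two. Let $j$ be the largest level in $S$, so $|S|\leq2j+3$. We claim that $a_j,b_j\in S$. If $j\geq2$, this follows from the minimum degree. If $j=1$, it holds because the core edges alone form a bipartite graph.

On the event $F_j$, both $a_j$ and $b_j$ are defects of $S$, so $M$ has at most $(|S|-3)/2$ edges inside $S$. Therefore
\[
\sum_{e\subseteq S}x_e\leq\frac{|S|-1}{2}-\mu(F_j)\leq\left(1-\frac{c_0}{2k}\right)\frac{|S|-1}{2},
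\]
where the last step follows from $\mu(F_j)\geq c_0j/k$ and $(|S|-1)/2\leq2j$.
\end{proof}

\subsection{An almost conserved quantity}

For a trajectory $(\pi_t)$ on $G_k$, let $\rho_t$ be the law of the core state under $\pi_t$, and let $\beta_t$ be the probability of a bad matching.

\begin{lemma}[The core changes only through bad matchings]\label{lem:conserved}
For every core state $\sigma$, we have $|\rho_{t+1}(\sigma)-\rho_t(\sigma)|\leq2\beta_t+2\beta_{t+1}$.
\end{lemma}

\begin{proof}
We claim that the multiset union of two good core states determines them up to order, among pairs of good states. If their symmetric difference is empty or connected, then the union has only one splitting into two matchings, and the claim is clear. This covers the following cases.
\begin{itemize}
\item Both states have two edges. Two distinct perfect matchings of $K_{3,3}$ differ in a single cycle, and deleting the dummy vertex leaves this cycle connected.
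\item Both states cover $y$, and one of them is $\{vy\}$ or $\{wy\}$. The difference is empty or a path with at most three edges.
\end{itemize}
Up to symmetry, the only remaining pair is $\{wy\}$ and $\{va_1,wb_1\}$. The only other splitting of its union is $\{wy,va_1\}$ and $\{wb_1\}$, and the last state is bad. This proves the claim.

Crossover preserves the multiset union of the core states. So if both parents and both offspring are good, the number of offspring with core state $\sigma$ equals the number of such parents. One of the four matchings is bad with probability at most $2\beta_t+2\beta_{t+1}$, and then the two numbers differ by at most $2$. Taking expectations and dividing by $2$ gives the result.
\end{proof}

\subsection{Bounding the probability of a bad matching}

Under $\mu$, bad matchings have probability $O(2^{-k})$. The next lemma shows that a nearby distribution can make them much more likely only by producing entropy.

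\begin{lemma}[Bad matchings produce entropy]\label{lem:bad}
Let $\pi$ have marginals $x$, and suppose that $\dTV(\pi,\mu)\leq c_0/(100k)$. Then
\[
\Pr_{M\sim\pi}[M\text{ is bad}]\lesssim k\,(9/16)^k+k^2D(\pi).
\]
\end{lemma}

\begin{proof}
Let $g_j=\sqrt{p_{e_j}/x_{e_j}}$, where $p$ refers to $\pi$. By Lemma~\ref{lem:likely}, $x_{e_j}\geq c_0/k$ for all $j$. Also, $\pi(A_j)$ and $\pi(B_j)$ are within one percent of $\mu(A_j)$ and $\mu(B_j)$.

Let $\cE_j$ be the set of matchings in which $z_{j-1},z_j,z_{j+1}$ are all holes. Then $A_j=\cE_j+e_j$ and $B_j=\cE_j+e_{j+1}$. Applying the second bound of Lemma~\ref{lem:edge} to $e_j$ and then to $e_{j+1}$, we get
\[
g_j\sqrt{\pi(A_j)}
\leq\sqrt{\pi(\cE_j)}+\frac{\xi}{\sqrt{x_{e_j}}}
\leq g_{j+1}\sqrt{\pi(B_j)}+\frac{\xi}{\sqrt{x_{e_j}}}+\frac{\xi}{\sqrt{x_{e_{j+1}}}} .
\]
Dividing by $\sqrt{\pi(A_j)}$ and using \eqref{eq:ratio} gives
\[
g_j\leq\theta_jg_{j+1}+O(k\xi),\qquad\text{where}\quad
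\theta_j=\begin{cases}1.02&\text{if } j\leq2,\\ 3/4&\text{if } j\geq3.\end{cases}
\]
We iterate this from $g_{k+1}\leq\sqrt{k/c_0}$. The error terms form a geometric series, so
\[
g_1\lesssim\sqrt k\,(3/4)^k+k\xi .
\]
Hence $p(y,v)\leq g_1^2\lesssim k(9/16)^k+k^2D(\pi)$. Exchanging $v$ and $w$ is a symmetry of $G_k$ and of $\mu$, so the same argument bounds $p(y,w)$. Every bad matching is counted by one of these two probabilities.
\end{proof}

\subsection{Main result}

\begin{theorem}[Formal version of Theorem~\ref{thm:lower_informal}]\label{thm:lower_formal}
There is a constant $c>0$ such that the following hold for all sufficiently small $\eps>0$. In both statements, $\mu$ is the distribution of maximum entropy with the marginals of $\pi_0$.
\begin{enumerate}
\item There is a connected planar graph of maximum degree four with $O(1/\eps)$ vertices, and a distribution $\pi_0$ with slack $\eps$ and $\mu/2\leq\pi_0\leq3\mu/2$, such that $\dTV(\pi_t,\mu)\geq c\eps^3$ for all $t\leq2^{c/\eps}$.
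\item There is a planar graph of maximum degree four with $O(\eps^{-7})$ vertices, and a distribution $\pi_0$ with full support and slack $\eps$, such that $\dTV(\pi_t,\mu)\geq1/2$ for all $t\leq2^{c/\eps}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k=\lfloor c_0/(2\eps)\rfloor$. By Lemma~\ref{lem:slack}, every distribution on $G_k$ with marginals $x$ has slack $\eps$. We perturb $\mu$ along the parity of the core, and show that the perturbation survives.

\textbf{Initial distribution.}
For a core state $\sigma$, let $\rho(\sigma)$ be its probability under $\mu$, and let $\mu_\sigma$ be $\mu$ conditioned on it. Let $s=c_1k^{-3}$ for a small constant $c_1>0$, and define
\[
\pi_0=\mu+s\left(\sum_{\sigma\text{ even}}\mu_\sigma-\sum_{\sigma\text{ odd}}\mu_\sigma\right).
\]
Since $\rho(\sigma)\geq c_0/k$ for these six states, $\pi_0$ is a distribution with $\mu/2\leq\pi_0\leq3\mu/2$.

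Its marginals are $x$. Indeed, each core edge lies in one even and one odd state, so the core edges cancel. The law of the rungs and rails under $\mu_\sigma$ depends only on which of $y,a_1,b_1$ is uncovered by $\sigma$. Each of these occurs for one even and one odd state, so the other edges cancel as well.

\textbf{Total entropy production.}
By Lemma~\ref{lem:standard},
\[
K(\pi_0)=\KL(\pi_0\|\mu)\leq\sum_{\sigma\text{ even or odd}}\frac{s^2}{\rho(\sigma)}\lesssim ks^2 .
\]
Lemma~\ref{lem:entropy} then gives
\begin{equation}\label{eq:budget}
\sum_{t\geq0}D(\pi_t)\leq2K(\pi_0)\lesssim ks^2 .
\end{equation}
It also gives $\dTV(\pi_t,\mu)\leq\sqrt{K(\pi_0)/2}\lesssim k^{-5/2}$ for all $t$. So for large $k$, Lemma~\ref{lem:bad} applies to every $\pi_t$.

\textbf{The perturbation survives.}
Fix an even state $\sigma$. For every $T$,
\[
|\rho_T(\sigma)-\rho_0(\sigma)|
\leq4\sum_{t=0}^{T}\beta_t
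\lesssim(T+1)\,k\,(9/16)^k+k^2\sum_{t=0}^{T}D(\pi_t)
\lesssim(T+1)\,k\,(9/16)^k+k^3s^2,
\]
where the first step follows from Lemma~\ref{lem:conserved}, the second from Lemma~\ref{lem:bad}, and the last from \eqref{eq:budget}. The hidden constants do not depend on $c_1$.

The second term equals $c_1s$. For $T\leq(3/2)^k$, the first term is exponentially small in $k$. So if $c_1$ is small enough and $k$ is large enough, the change is at most $s/2$. Since $\rho_0(\sigma)=\rho(\sigma)+s$, we conclude that
\begin{equation}\label{eq:gap}
\rho_t(\sigma)\geq\rho(\sigma)+s/2\quad\text{for all } t\leq(3/2)^k .
\end{equation}
This proves the first statement.

\textbf{Constant distance.}
Take $m=\lceil16/s^2\rceil=O(k^6)$ disjoint copies of $G_k$, with initial distribution $\pi_0^{\otimes m}$. Crossover acts independently on the copies, so generation $t$ has law $\pi_t^{\otimes m}$. The slack is unchanged, and the distribution of maximum entropy is $\mu^{\otimes m}$.

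Consider the fraction of copies whose core state is $\sigma$. Under either law its variance is at most $1/(4m)$. By Chebyshev's inequality, it differs from its mean by less than $s/4$ with probability at least $3/4$. By \eqref{eq:gap}, the two means differ by at least $s/2$. Hence $\dTV(\pi_t^{\otimes m},\mu^{\otimes m})\geq1/2$ for all $t\leq(3/2)^k$. The graph has $m(2k+3)=O(\eps^{-7})$ vertices.
\end{proof}

\appendix

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are natural. We write $H$ for Shannon entropy, $\KL$ for relative entropy and $\dTV$ for total variation distance. The relation $f\lesssim g$ means that $f\leq Cg$ for an absolute constant $C$. For a matching $M$, we write $M+e$ and $M-e$ for adding and removing an edge. The matching polytope $\MP(G)$ is the convex hull of the indicator vectors of the matchings of $G$. A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching.

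\subsection{Standard facts}

\begin{theorem}[Matching polytope \cite{Edm65,PE74}]\label{thm:polytope}
A vector $x\geq0$ lies in $\MP(G)$ if and only if $\sum_{e\ni u}x_e\leq1$ for every vertex $u$, and $\sum_{e\subseteq S}x_e\leq(|S|-1)/2$ for every odd set $S$ with $|S|\geq3$ that induces a $2$-connected factor-critical graph.
\end{theorem}

\begin{lemma}[Relative entropy]\label{lem:standard}
For distributions $\pi,\nu$ on a finite set,
\[
\|\sqrt\pi-\sqrt\nu\|_2^2\leq\KL(\pi\|\nu),\qquad
2\,\dTV(\pi,\nu)^2\leq\KL(\pi\|\nu)\leq\sum_\omega\frac{(\pi(\omega)-\nu(\omega))^2}{\nu(\omega)} .
\]
If $\mu$ has maximum entropy in a convex set of distributions containing $\pi$, then $\KL(\pi\|\mu)\leq H(\mu)-H(\pi)$ \cite{Csi75}. If $\mu$ is a monomer-dimer distribution with positive activities and $\pi$ has the same marginals, then $\KL(\pi\|\mu)=H(\mu)-H(\pi)$.
\end{lemma}

The last identity holds because $\log\mu$ is an affine function of the indicator vector of the matching.

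\begin{lemma}[{\cite[Appendix]{DS96}}]\label{lem:trivial_lsi}
Let $\nu$ be a distribution on a finite set with smallest mass $0<\nu_*\leq1/2$. For every distribution $\pi$,
\[
\KL(\pi\|\nu)\leq\frac{\log(1/\nu_*-1)}{1-2\nu_*}\,\Var_\nu\left(\sqrt{\pi/\nu}\right)\lesssim\log(1/\nu_*)\,\Var_\nu\left(\sqrt{\pi/\nu}\right),
\]
where the fraction is read as $2$ when $\nu_*=1/2$.
\end{lemma}

\section{Deferred Proofs}\label{sec:deferred}

\subsection{Proof of the Poincar\'e inequality}

\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
We join any two matchings $X,Y$ by a sequence of single-edge insertions and deletions. Process the components of $X\triangle Y$ in order of their smallest vertex. List the edges $f_1,\ldots,f_m$ of the current component consecutively, by a rule that depends only on the component. Go through this list in order. When we reach an edge of $X$, we delete it if it is still present. When we reach an edge of $Y$, we first delete the remaining edges of $X$ that meet it, one at a time, and then insert it. Each edge of $X\triangle Y$ is toggled exactly once, so there are at most $n$ steps.

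Let $M$ be a matching on this route, and let $R$ be the multiset union of $X$ and $Y$ with $M$ removed. Outside the current component, $R$ is a matching. Inside it, $R$ consists of the toggled edges of $X$ and the untoggled edges of $Y$.

For some $j$, the toggled edges of the current component are $f_1,\ldots,f_j$, possibly $f_{j+2}$, and possibly $f_m$ if the component is a cycle. So a toggled edge of $X$ that meets an untoggled edge is $f_j$, or $f_{j+2}$, or, on a cycle, the one of $f_1,f_m$ that belongs to $X$. Hence $R$ is the disjoint union of a matching $Z$ and a set $F$ of at most three edges, and
\[
\nu(X)\nu(Y)=\nu(M)\nu(Z)\prod_{f\in F}\lambda_f .
\]

Now fix a step between $M$ and $M-e$. Given $Z$ and $F$, we know the multiset union of $X$ and $Y$, and hence the components and their order. The edge $e$ identifies the current component. The matching $M$ agrees with $Y$ on earlier components and with $X$ on later ones, and there are two ways to split the current one. So at most two pairs $(X,Y)$ give the same $Z$ and $F$. Therefore
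\[
\sum_{(X,Y)\text{ using this step}}\nu(X)\nu(Y)
\leq2\nu(M)\sum_Z\nu(Z)\sum_{|F|\leq3}\prod_{f\in F}\lambda_f
\leq2(1+\Lambda)^3\nu(M).
\]
Finally,
\[
\Var_\nu(f)=\frac12\sum_{X,Y}\nu(X)\nu(Y)\big(f(X)-f(Y)\big)^2
\leq n(1+\Lambda)^3\sum_M\sum_{e\in M}\nu(M)\big(f(M)-f(M-e)\big)^2,
\]
where the last step applies the Cauchy--Schwarz inequality along each route and then uses the preceding bound.
\end{proof}

\subsection{Slack is needed on bipartite graphs}

\begin{lemma}[Slow convergence on $K_{2,3}$]\label{lem:K23}
For every $0<\eps\leq1/8$, there is a distribution on the matchings of $K_{2,3}$ with slack $\eps$ such that $\dTV(\pi_t,\mu)\geq1/4$ for all $t\leq1/(32\eps)$.
\end{lemma}

\begin{proof}
Call the six matchings with two edges even or odd as in Section~\ref{sec:lower}. Let $\pi_0$ give mass $\eps$ to the empty matching and mass $(1-\eps)/3$ to each even matching. It has slack $\eps$, and all six marginals are equal.

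Every distribution with these marginals has $\E[2-|M|]=2\eps$, so it has $|M|<2$ with probability at most $2\eps$. If both parents have two edges, then their symmetric difference is empty or connected, and the offspring is one of the two parents chosen uniformly. Hence the probability of an odd matching grows by at most $4\eps$ per generation, and it is at most $4\eps t$ at time $t$.

Exchanging the two vertices of degree three preserves the marginals. It therefore preserves $\mu$, the unique maximizer of the entropy. It also exchanges the even and odd matchings, so $\mu$ gives the odd matchings mass at least $1/2-\eps$. Thus
\[
\dTV(\pi_t,\mu)\geq1/2-\eps-4\eps t\geq1/4\quad\text{for } t\leq1/(32\eps).\qedhere
\]
\end{proof}

\end{document}
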